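# Yang–Baxter duality by counting linear factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakasuji and Naruse proved that the transition matrix between the Yang–Baxter basis and the standard basis of a Hecke algebra is inverted by a signed transposition. We show that this follows from one observation: the inverse of a linear factor $h_s-b$ is again linear. Counting factors then shows that the two bases have the same Gram matrix for a suitable bilinear form, and this is the duality. We also prove that the Yang–Baxter basis is well defined, by a degree count with no case distinction by type. The closed formula for the coefficients and the solution of Casselman's problem follow briefly.

## 1. The theorem

Let $R$ be a finite reduced root system in a weight lattice $\Lambda$. Write $W$ for its Weyl group, $S$ for the simple reflections, $\alpha_s$ for the simple roots, $\ell$ for the length and $w_0$ for the longest element. Let $K$ be the fraction field of $\mathbb Z[t_1,t_2][\Lambda]$, and put
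$$c=t_1+t_2,\qquad B(\beta)=\frac{c}{1-e^{-\beta}}\quad(\beta\in R).$$

The Hecke algebra $H$ is the $K$-algebra generated by the $h_s$, $s\in S$, subject to the braid relations and $(h_s-t_1)(h_s-t_2)=0$. It has the standard basis $(h_w)_{w\in W}$, with
$$h_wh_s=\begin{cases}h_{ws}&\text{if } ws>w,\\ c\,h_w-t_1t_2\,h_{ws}&\text{if } ws<w,\end{cases}$$
and similarly on the left.

The *roots of a word* $(s_1,\dots,s_n)$ in $S$ are $\beta_j=s_1\cdots s_{j-1}\alpha_{s_j}$. For a reduced word of $v$, they list the set $R(v)=R^+\cap vR^-$ without repetition. The *Yang–Baxter element* of $v$ is
$$Y_v=\bigl(h_{s_1}-B(\beta_1)\bigr)\cdots\bigl(h_{s_n}-B(\beta_n)\bigr).\tag{1}$$

**Theorem 1** (Nakasuji–Naruse [NN, §2.2 and Theorem 1]). *The element $Y_v$ does not depend on the reduced word, and the $Y_v$ form a basis of $H$. Define $p$ and $\tilde p$ by*
$$Y_v=\sum_w p(w,v)\,h_w,\qquad h_v=\sum_w\tilde p(w,v)\,Y_w.$$
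*Then, for all $v,w\in W$,*
$$\tilde p(w,v)=(-1)^{\ell(v)-\ell(w)}\,p(vw_0,ww_0).\tag{2}$$

By (1), the matrix $p$ is unitriangular for the Bruhat order. Its entries, and hence those of $\tilde p$, are integer polynomials in $t_1,t_2$ and the $B(\beta)$. So (2) holds over the coefficient ring of [NN], and under every specialization in which all $e^\beta\ne1$.

### Previous proofs

In type $A$, Lascoux, Leclerc and Thibon [LLT] introduced the basis and proved an orthogonality relation for it by induction. Formula (2) in type $A$ is credited in [NN] to Lascoux. There are two algebraic proofs in all types.

* Nakasuji and Naruse [NN] obtain independence of the word from direct calculations in each rank-two type, including $G_2$. They then use three inductions, one for a symmetry under conjugation by $w_0$ and two for separate orthogonality relations. These are combined with an expansion of $Y_v$ in a third basis.
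* Bump and Nakasuji [BN, Theorem 5] take independence of the word from earlier work. They derive one two-case recursion for the transition matrix and another for its inverse, and match the two.

Related orthogonality relations have been obtained geometrically, through stable bases [SZZ] and motivic Chern classes [AMSS]. Independence of the word can also be obtained uniformly from the theory of intertwining operators; see [Ro], [Ch] and [NN, Remark 1].

### What is new

The contribution is a proof of Theorem 1 in two short steps.

1. Section 2 proves (2) by counting factors. One lemma replaces the three inductions of [NN] and the recursions of [BN]. It uses neither roots, nor the action of $W$ on scalars, nor the formula for $B(\beta)$. It therefore proves the duality for any two "factorized" bases, for any finite Coxeter group (Theorem 3).
2. Section 3 proves independence of the word by showing that a certain polynomial has more factors than its degree allows. It needs no rank-two calculation, affine Hecke algebra or Demazure–Lusztig operator.

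Both steps use only textbook facts on Weyl groups and the basis $(h_w)$, for which see [Hu]. Sections 4 and 5 are not needed for Theorem 1. They recover the other two theorems of [NN].

Several ideas are borrowed. Taking the coefficient of $h_{w_0}$, and identity (3) below, go back to [LLT]. The last step, evaluating one pairing in two ways, is as in [NN], though with a different pairing. For the standard basis, the factorization used in Lemma 2 is familiar from the Mikado braids of Dehornoy and Dyer; see [DG]. The degree count is in the spirit of the rigidity arguments of [SZZ, §3].

## 2. The duality

In this section $W$ may be any finite Coxeter group, $K$ any field, and $t_1,t_2$ any nonzero elements of $K$.

Call an element $ah_s+b$, with $a,b\in K$ and $s\in S$, *linear*. A product of $n$ linear elements $a_jh_{s_j}+b_j$ involves only $h_w$ with $\ell(w)\le n$. If $(s_1,\dots,s_n)$ is a reduced word of $v$, the product is $a_1\cdots a_n\,h_v$ plus shorter terms.

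Call a family $(X_w)_{w\in W}$ in $H$ *factorized* if $X_e=1$ and, whenever $ws>w$,
$$X_{ws}=X_w\,(h_s-b_{w,s})\qquad\text{for some } b_{w,s}\in K\setminus\{t_1,t_2\}.$$
Such a family is a basis, by triangularity. The standard basis is factorized, with all $b_{w,s}=0$.

Let $*$ be the $K$-linear anti-automorphism of $H$ given by
$$h_s^*=c-h_s=t_1t_2\,h_s^{-1}.$$
The first expression shows that $*$ respects the quadratic relations, and the second that it respects the braid relations. For $b\in K$ we have
$$(h_s-b)^*(h_s-b)=(t_1-b)(t_2-b).\tag{3}$$
Let $\varepsilon(f)$ be the coefficient of $h_{w_0}$ in $f\in H$, and define a bilinear form by
$$\langle f,g\rangle=\varepsilon(f^*g).$$

**Lemma 2.** *All factorized bases have the same Gram matrix:*
$$\langle X_u,X_v\rangle=(-1)^{\ell(u)}\,\delta_{v,uw_0}.$$

*Proof.* Suppose $u^{-1}v=w_0$. Then $\ell(u^{-1})+\ell(v)=\ell(w_0)$, so $X_u^*X_v$ is a product of linear elements along a reduced word of $w_0$. The first $\ell(u)$ have leading coefficient $-1$ and the others have leading coefficient $1$. This gives $(-1)^{\ell(u)}$.

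Suppose $u^{-1}v\neq w_0$. By (3), the inverse of $h_s-b_{w,s}$ is linear. Hence $X_w^{-1}X_{ws}$ is linear whether $ws>w$ or $ws<w$. Walking from $u$ to $v$ along a reduced word of $u^{-1}v$ expresses $X_u^{-1}X_v$ as a product of $\ell(u^{-1}v)<\ell(w_0)$ linear elements. Thus $\varepsilon(X_u^{-1}X_v)=0$. By (3) again, $X_u^*$ is a scalar multiple of $X_u^{-1}$, so $\langle X_u,X_v\rangle=0$. ∎

**Theorem 3.** *Let $(X_w)$ and $(X'_w)$ be factorized bases, and write $X'_v=\sum_w p(w,v)X_w$ and $X_v=\sum_w\tilde p(w,v)X'_w$. Then (2) holds.*

*Proof.* Expand either argument of $\langle X'_{ww_0},X_v\rangle$ in the other basis. Lemma 2 gives
$$(-1)^{\ell(ww_0)}\,\tilde p(w,v)=\langle X'_{ww_0},X_v\rangle=(-1)^{\ell(vw_0)}\,p(vw_0,ww_0).\qquad∎$$

## 3. Independence of the word

Return to the setting of Section 1 and write $x_\beta=e^{-\beta}$. Let $\mathcal P$ be the polynomial ring over $\mathbb Q(t_1,t_2)$ in the variables $x_{\alpha_s}$, graded by total degree.

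For $\beta>0$, the polynomials $x_\beta-1$ are pairwise non-associate primes of $\mathcal P$. Indeed, $\beta$ is conjugate to a simple root, so it belongs to a basis of the root lattice. Thus $x_\beta-1$ is prime as a Laurent polynomial, and no variable divides it.

Normalize the factors of (1) by setting
$$\rho_s(x)=\frac{(x-1)h_s+c}{t_1x+t_2}.$$
Then
$$\rho_s(1)=1,\qquad \rho_s(x)\,\rho_s(x^{-1})=1.\tag{4}$$
The second identity holds because $\rho_s(x)$ takes the values $1$ and $(t_2x+t_1)/(t_1x+t_2)$ at $h_s=t_1$ and $h_s=t_2$.

For any word $\mathbf v=(s_1,\dots,s_n)$, reduced or not, with roots $\beta_j$, put
$$Z(\mathbf v)=\rho_{s_1}(x_{\beta_1})\cdots\rho_{s_n}(x_{\beta_n}).$$

**Lemma 4.** *$Z(\mathbf v)$ depends only on the product $v=s_1\cdots s_n$.*

*Proof.* We prove this for words of length at most $n$, by induction on $n$. The case $n=0$ is trivial.

*Non-reduced words can be shortened.* Let $\mathbf v$ be non-reduced of length $n$, and let $(\mathbf u,s)$ be its shortest non-reduced prefix. The product of $\mathbf u$ has a reduced word ending in $s$. Substituting this word for $\mathbf u$ leaves the later roots unchanged, so by induction it leaves $Z(\mathbf v)$ unchanged. The two adjacent letters $s$ now carry opposite roots, and by (4) we may delete them.

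It remains to compare two reduced words $\mathbf v,\mathbf v'$ of length $n$ with product $v$. Both have root set $R(v)$, so $Z(\mathbf v)$ and $Z(\mathbf v')$ have the same denominator. Let $D$ be the difference of their numerators. Its coefficients in the standard basis lie in $\mathcal P$. Put
$$\Pi=\prod_{\beta\in R(v)}(x_\beta-1).$$

*The coefficients of $D$ have degree less than $\deg\Pi$.* This is because both numerators have the same top-degree term, $h_v\prod_{\beta\in R(v)}x_\beta$.

*The coefficients of $D$ are divisible by $\Pi$.* Fix $\beta\in R(v)$ and restrict to the hypersurface $x_\beta=1$. No denominator $t_1x_\gamma+t_2$, $\gamma\in R$, vanishes identically there, since each equals $c$ at the point $(1,\dots,1)$.

Say $\beta$ is the $j$-th root of $\mathbf v$. By (4), the $j$-th factor of $Z(\mathbf v)$ restricts to $1$. Deleting the $j$-th letter replaces each later root $\gamma$ by $s_\beta\gamma\in\gamma+\mathbb Z\beta$, which does not change the restriction of $x_\gamma$. So $Z(\mathbf v)$ has the same restriction as $Z$ of a word of length $n-1$ with product $s_\beta v$. The same is true of $Z(\mathbf v')$. By induction the two restrictions agree, so $x_\beta-1$ divides $D$. These primes are non-associate, so $\Pi$ divides $D$.

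Hence $D=0$. ∎

**Proof of Theorem 1.** For a reduced word $\mathbf v$ of $v$, the product (1) equals
$$Z(\mathbf v)\prod_{\beta\in R(v)}\frac{t_1x_\beta+t_2}{x_\beta-1}.$$
By Lemma 4 it depends only on $v$. Consequently $Y_{ws}=Y_w\bigl(h_s-B(w\alpha_s)\bigr)$ whenever $ws>w$. Since $B(w\alpha_s)\notin\{t_1,t_2\}$, the family $(Y_w)$ is a factorized basis. Apply Theorem 3 with $X=h$ and $X'=Y$. ∎

The Yang–Baxter relations of [NN, Proposition 1] are the case $v=w_0$ in rank two.

## 4. The closed formula and orthogonality

### The closed formula

Put
$$A(\beta)=\frac{t_1+t_2e^{-\beta}}{1-e^{\beta}},\qquad A_w=\prod_{\beta\in R(w)}A(\beta),\qquad E_w=Y_w/A_w.$$
Since $B(\beta)+B(-\beta)=c$, we have
$$h_s-B(-\beta)=-\bigl(h_s-B(\beta)\bigr)^*.\tag{5}$$
So (3) gives $(h_s-B(-\beta))(h_s-B(\beta))=A(\beta)A(-\beta)$. It follows that, for all $w$ and $s$,
$$E_wh_s=A(\beta)E_{ws}+B(\beta)E_w,\qquad \beta=w\alpha_s.\tag{6}$$
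For $ws>w$ this is the definition of $Y_{ws}$. For $ws<w$, the first case gives $E_{ws}(h_s-B(-\beta))=A(-\beta)E_w$, and we multiply on the right by $(h_s-B(\beta))/A(-\beta)$.

Start from $E_e=1$ and apply (6) along a reduced word $(s_1,\dots,s_n)$ of $v$. This gives [NN, Corollary 2]:
$$\tilde p(w,v)=\frac1{A_w}\sum_{\substack{d\in\{0,1\}^n\\ s_1^{d_1}\cdots s_n^{d_n}=w}}\ \prod_{d_j=1}A(\gamma_j)\prod_{d_j=0}B(\gamma_j),\qquad \gamma_j=s_1^{d_1}\cdots s_{j-1}^{d_{j-1}}\alpha_{s_j}.\tag{7}$$
By (2), this is also a closed formula for $p$.

### The twisted group algebra

Consider the algebra $\bigoplus_wK\delta_w$ with $(f\delta_w)(g\delta_u)=f\,w(g)\,\delta_{wu}$, and put $y_s=A(\alpha_s)\delta_s+B(\alpha_s)$. Then $\delta_wy_s$ obeys the rule (6) with $\delta$ in place of $E$. So the left $K$-linear bijection $\Phi:\delta_w\mapsto E_w$ sends every product $y_{s_1}\cdots y_{s_n}$ to $h_{s_1}\cdots h_{s_n}$. Hence the $y_s$ satisfy the Hecke relations, $\Phi(y_w)=h_w$, and $\Phi(A_w\delta_w)=Y_w$. This is [NN, Theorem 2].

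### Orthogonality in its original form

Define $K$-linear maps by $h_w^\vee=h_{w^{-1}}$ and $\Omega(h_w)=h_{w_0ww_0}$, and let $W$ act on $H$ through the coefficients. We have $\varepsilon(f\,\Omega(g))=\varepsilon(gf)$. It suffices to check this for $g=h_s$, where both sides equal $f_{sw_0}+cf_{w_0}$ for $f=\sum f_wh_w$.

Conjugating a reduced word of $ww_0$ by $w_0$ gives a reduced word of $w_0w$, and replaces each root $\beta$ by $-w_0\beta$. So (5) gives $w_0(Y_{w_0w})^\vee=(-1)^{\ell(ww_0)}\Omega(Y_{ww_0}^*)$. Lemma 2 now yields [NN, Proposition 4]:
$$\varepsilon\bigl(Y_v\cdot w_0(Y_{w_0w})^\vee\bigr)=(-1)^{\ell(ww_0)}\langle Y_{ww_0},Y_v\rangle=\delta_{v,w}.$$

## 5. Casselman's problem

Let $F$ be a non-archimedean local field with ring of integers $\mathcal O$, maximal ideal $\mathfrak p=(\varpi)$ and residue field of size $q$. Let $G$ be a split semisimple group over $F$, with Borel subgroup $P=TN$, modulus character $\delta_P$ and standard Iwahori subgroup $I$. Take $R$ to be the coroot system of $G$, and represent the elements of $W$ in $G(\mathcal O)$.

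Let $\tau$ be an unramified character of $T$ with trivial stabilizer in $W$. Put $\tau^w(a)=\tau(waw^{-1})$ and $e^\beta(\tau)=\tau(\beta(\varpi))$. Then $e^\beta(\tau^w)=e^{w\beta}(\tau)$. Also $e^\beta(\tau)\neq1$, since otherwise $s_\beta$ would fix $\tau$.

We recall the setting of the problem from [Ca, §§2–3]. Let $V(\tau)$ be the space of smooth functions on $G$ with $f(ang)=(\tau\delta_P^{1/2})(a)f(g)$ for $a\in T$ and $n\in N$. Its subspace $V(\tau)^I$ has a basis $(\varphi_w)$ determined by $\varphi_w(u)=\delta_{w,u}$ for $u\in W$. The intertwiners $\mathcal A_w^\tau:V(\tau)\to V(\tau^w)$ are defined by analytic continuation of
$$\mathcal A^\tau_wf(g)=\int_{N\cap w^{-1}N^-w}f(wng)\,dn,$$
where the integral points have volume $1$. They satisfy $\mathcal A^\tau_{uv}=\mathcal A^{\tau^u}_v\mathcal A^\tau_u$ when $\ell(uv)=\ell(u)+\ell(v)$. Casselman's basis $(f_w)$ of $V(\tau)^I$ is defined by $\mathcal A^\tau_vf_w(1)=\delta_{v,w}$.

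**Theorem 5** ([NN, Theorem 3]). *Specialize $t_1=-q^{-1}$, $t_2=1$ and $e^\beta=e^\beta(\tau)$. Then*
$$\varphi_w=\sum_v p(w,v)\,f_v,\qquad f_w=\sum_v\tilde p(w,v)\,\varphi_v.$$
*So both transition matrices are given explicitly by (2) and (7).*

*Proof.* As in [Ro], we express intertwiners as multiplications in the Hecke algebra. To $f\in V(\tau)^I$ attach the linear form $\hat f$ on the specialized Hecke algebra given by $\hat f(h_w)=f(w)$. We claim that
$$\widehat{\mathcal A^\tau_sf}(X)=\hat f\bigl((h_s-B(\alpha_s))X\bigr).\tag{8}$$
This is a form of Casselman's rank-one formula [Ca, Theorem 3.4], and we include its proof.

Put $z=e^{\alpha_s}(\tau)$. By analytic continuation we may assume $|z|<1$. Let $n_\pm$ be the two root subgroups attached to $s$, so that
$$\mathcal A_s^\tau f(w)=\int_Ff(s\,n_+(y)\,w)\,dy.$$
The $SL_2$ identity
$$\begin{pmatrix}0&-1\\1&y\end{pmatrix}=\begin{pmatrix}y^{-1}&-1\\0&y\end{pmatrix}\begin{pmatrix}1&0\\y^{-1}&1\end{pmatrix}$$
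shows that, for $|y|=q^m$, the integrand equals $(z/q)^mf(n_-(y^{-1})w)$. This shell has volume $cq^m$, since $c=1-q^{-1}$. We always have $w^{-1}n_\pm(\mathfrak p)w\subset I$. So the shells with $m\geq1$ contribute
$$\sum_{m\ge1}cz^mf(w)=-B(\alpha_s)f(w).$$

It remains to integrate over $\mathcal O$.

* If $sw>w$, then $w^{-1}n_+(\mathcal O)w\subset I$, and we get $f(sw)$.
* If $sw<w$, then $w^{-1}n_-(\mathcal O)w\subset I$. So $\mathcal O^\times$ contributes $cf(w)$, while $\mathfrak p$ contributes $q^{-1}f(sw)$.

In both cases the result is $\hat f(h_sh_w)$. This proves (8).

Apply (8) along a reduced word of $v$, using $e^{\alpha_{s_j}}(\tau^{s_1\cdots s_{j-1}})=e^{\beta_j}(\tau)$. We get $\mathcal A^\tau_vf(1)=\hat f(Y_v)$. Thus $(\hat f_w)$ is the dual basis of $(Y_w)$, while $(\hat\varphi_w)$ is the dual basis of $(h_w)$. The theorem follows by transposition. ∎
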